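\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sigS}{\mathcal{S}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title{A Short Proof of Uniform Approximation \\ for VC Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adams and Nobel proved that, for a VC class and a probability measure,
a single finite partition makes the boundary of every set in the class
small. We give a direct and elementary proof, valid in any probability
space. A pigeonhole argument shows that finitely many disjoint sets of
positive measure can be shrunk until no member of the class splits more
than $d$ of them, where $d$ is the VC dimension. The theorem follows by
filling the space with such configurations.
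\end{abstract}

\section{Introduction}

Fix a probability space $(\X,\sigS,\mu)$ and a family $\C\subseteq\sigS$.
A finite set $D\subseteq\X$ is \emph{shattered} by $\C$ if each of its
subsets has the form $C\cap D$ with $C\in\C$. The family is a
\emph{Vapnik-Chervonenkis (VC) class} if the sizes of the shattered sets are
bounded, and the largest such size is then its \emph{VC dimension}.
For background, see \cite{VC71,VW96}.

\subsection{Principal Result}

Call a set \emph{positive} if it is measurable and has positive measure.
A measurable set $C$ \emph{splits} a measurable set $A$ if both $A\cap C$ and
$A\setminus C$ are positive. Given a finite measurable partition $\pi$, write
\[
\partial(C:\pi)\ =\ \bigcup\,\{A\in\pi : C \mbox{ splits } A\}
\]
for the $\pi$-\emph{boundary} of $C$. Our purpose is to give a simple proof
of the following theorem of Adams and Nobel \cite{AN10b,AN12}.

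\begin{thm}\label{main}
Let $(\X,\sigS,\mu)$ be any probability space and let $\C\subseteq\sigS$ be a
VC class, countable or not. To each $\epsilon>0$ there corresponds a finite
measurable partition $\pi$ of $\X$ with
\begin{equation}\label{approx}
\sup_{C\in\C}\mu(\partial(C:\pi))\ <\ \epsilon .
\end{equation}
\end{thm}

The theorem was first proved in \cite{AN10b}, for complete separable metric
spaces, by the method of \cite{AN10a}. That proof transfers the problem to the
unit interval and builds a sequence of weak limits in stages. Adams and Nobel
\cite{AN12} and Kwapie\'n \cite{Kw12} treat general spaces by carrying out the
staged construction in $L_2$. The shortest earlier argument known to us is
that of van Handel \cite[Section 2]{vH13}, which draws on ideas of Bourgain,
Fremlin and Talagrand \cite{BFT78}. Supposing that (\ref{approx}) fails for
every $\pi$, he forms a net of boundaries indexed by all finite partitions and
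extracts a weakly convergent subnet by Alaoglu's theorem. The limit yields a
positive set on which $\C$ is \emph{weakly dense}: any finitely many of its
positive subsets are split by a single member of $\C$. From this he builds a
Boolean independent sequence in $\C$, which contradicts the VC property by
Assouad's duality lemma \cite{As83}.

The idea of splitting several positive sets at once is taken from that work.
Its last step says, in effect, that every positive set contains finitely many
positive sets of which each $C\in\C$ leaves \emph{at least one} unsplit. The
new observation, Lemma \ref{shrink} below, is that one can find as many
disjoint sets as one likes (in the absence of atoms), of which each $C$
leaves \emph{all but $d$} unsplit. Once their measures are equalized, these
sets already form a partition of the required kind on a piece of the space,
and a standard exhaustion finishes the proof. Weak limits, nets, duality and
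covering numbers are not needed. The only result quoted in the proof is
the intermediate value property of non-atomic measures.

Section \ref{cors} recalls the main consequences of the theorem. Section
\ref{pf} contains the proof and can be read on its own.

\section{Corollaries of Theorem \ref{main}}\label{cors}

The results of this section are due, in essence, to Adams and Nobel
\cite{AN10a,AN10b}. All of them follow from one approximation. Given
$\epsilon>0$, take $\pi$ as in (\ref{approx}), and for $C\in\C$ put
\[
C^-=\bigcup\,\{A\in\pi:\mu(A\setminus C)=0\},
\qquad
C^+=C^-\cup\partial(C:\pi).
\]
Then $C^-\subseteq C\subseteq C^+$ up to null sets, and
$\mu(C^+\setminus C^-)<\epsilon$. At most $3^{|\pi|}$ different pairs
$(C^-,C^+)$ occur.

\subsection{Finite Bracketing Numbers}

If $L\subseteq U$ are measurable and $\mu(U\setminus L)\le\epsilon$, the
collection $[L,U]=\{C: L\subseteq C\subseteq U\}$ is called an
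$\epsilon$-\emph{bracket}.

\begin{cor}\label{bracket}
For each $\epsilon>0$, a countable VC class is covered by finitely many
$\epsilon$-brackets.
\end{cor}

\noindent{\bf Proof:}
The union $N$ of the sets $C^-\setminus C$ and $C\setminus C^+$ over all
$C\in\C$ is null. The brackets $[C^-\setminus N,\,C^+\cup N]$ have the
required properties. \qed

\subsection{Uniform Ergodic Averages}

\begin{cor}
Let $X_1,X_2,\ldots$ be stationary and ergodic with marginal distribution
$\mu$, and let $\mu_n$ be the empirical measure of $X_1,\ldots,X_n$. If $\C$ is
a countable VC class, then $\sup_{C\in\C}|\mu_n(C)-\mu(C)|\to0$ almost surely.
\end{cor}

\noindent{\bf Proof:}
This is the Blum-DeHardt argument (see \cite{VW96}). If $C$ lies in the
$\epsilon$-bracket $[L,U]$, then
\[
\mu_n(L)-\mu(L)-\epsilon\ \le\ \mu_n(C)-\mu(C)\ \le\ \mu_n(U)-\mu(U)+\epsilon .
\]
Apply the ergodic theorem to the finitely many sets $L$ and $U$ supplied by
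Corollary \ref{bracket}, and let $\epsilon$ tend to zero along a sequence. \qed

\subsection{Uniform Mixing}

For a measure preserving map $T$ of $(\X,\sigS,\mu)$, let
$\Delta_n(A,B)=|\mu(A\cap T^{-n}B)-\mu(A)\mu(B)|$. The map is \emph{strongly
mixing} if $\Delta_n(A,B)\to0$ for all $A,B\in\sigS$, and \emph{weakly mixing}
if this convergence holds in the Ces\`aro sense.

\begin{cor}
Let $\C$ be a VC class. Then $\sup_{A,B\in\C}\Delta_n(A,B)$ tends to zero if
$T$ is strongly mixing, and tends to zero in the Ces\`aro sense if $T$ is weakly
mixing.
\end{cor}

\noindent{\bf Proof:}
For $A,B\in\C$ we have $\Delta_n(A,B)\le\Delta_n(A^-,B^-)+4\epsilon$. The
supremum is therefore at most $4\epsilon+\sum\Delta_n(E,F)$, where $E$ and $F$
range over the finitely many unions of cells of $\pi$. \qed

\section{Proof of Theorem \ref{main}}\label{pf}

Let $d$ be the VC dimension of $\C$.

\subsection{Shrinking and the VC Dimension}

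\begin{lem}\label{shrink}
Given disjoint positive sets $A_1,\ldots,A_n$, there are positive sets
$B_i\subseteq A_i$ such that no member of $\C$ splits more than $d$ of
$B_1,\ldots,B_n$.
\end{lem}

\noindent{\bf Proof:}
Consider all tuples $\bB=(B_1,\ldots,B_n)$ of positive sets $B_i\subseteq A_i$.
Call a pair $(P,Q)$ of subsets of $\{1,\ldots,n\}$ a \emph{pattern} of $\bB$ if
some member of $\C$ contains $B_i$ for all $i\in P$ and is disjoint from $B_i$
for all $i\in Q$. There are only finitely many pairs, so we may choose $\bB$
with the largest number of patterns. Replacing the $B_i$ by positive subsets
destroys no pattern. By maximality, it creates none either.

Fix $C\in\C$, let $I=\{i: C\mbox{ splits }B_i\}$, and pick a point $x_i\in B_i$
for each $i\in I$. Given $P\subseteq I$, replace $B_i$ by $B_i\cap C$ for
$i\in P$, and by $B_i\setminus C$ for $i\in I\setminus P$. The new sets are
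positive, and $C$ shows that $(P,I\setminus P)$ is a pattern of the new tuple.
Hence it was already a pattern of $\bB$. In particular, some member of $\C$
contains $x_i$ for all $i\in P$ and for no $i\in I\setminus P$. As $P$ was
arbitrary, the $|I|$ distinct points $x_i$ are shattered, and so $|I|\le d$.
\qed

\subsection{Construction of the Partition}

An \emph{atom} is a positive set that no measurable set splits. We use the
classical theorem of Sierpi\'nski \cite{Si22} (see \cite[215D]{Fr01}): if a
positive set $A$ contains no atom, then it has a measurable subset of measure
$t$ for every $t\in[0,\mu(A)]$.

\vskip.1in

\noindent{\bf Proof of Theorem \ref{main}:}
Fix $\epsilon>0$ and an integer $n>2d/\epsilon$. Call a positive set $G$
\emph{good} if it has a finite measurable partition $\pi_G$ such that
\[
\mu(\partial(C:\pi_G))\ \le\ \frac{\epsilon}{2}\,\mu(G)
\quad\mbox{for all } C\in\C .
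\]

Every positive set $R$ contains a good set. Indeed, an atom is good, with the
trivial partition. If $R$ contains no atom, divide it into $n$ positive sets
and apply Lemma \ref{shrink} to obtain $B_1,\ldots,B_n$. Replace each $B_i$ by
a subset of measure $\min_j\mu(B_j)$. A subset of an unsplit set is unsplit, so
each $C\in\C$ still splits at most $d$ of these $n$ sets, which now have equal
measure. Since $d/n<\epsilon/2$, their union is good.

Now take a maximal family of pairwise disjoint good sets. It is countable,
because its members are positive. The complement of its union is null, since
otherwise it would contain another good set. Thus the family has finitely many
members $G_1,\ldots,G_m$ such that $G_0=\X\setminus(G_1\cup\cdots\cup G_m)$ has
measure less than $\epsilon/2$. Let $\pi$ consist of the cells of
$\pi_{G_1},\ldots,\pi_{G_m}$, together with $G_0$ if it is non-empty. Then
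\[
\sup_{C\in\C}\mu(\partial(C:\pi))
\ \le\ \mu(G_0)+\frac{\epsilon}{2}\sum_{j=1}^m\mu(G_j)
\ <\ \epsilon . \eqno\Box
\]

\vskip.1in

\noindent{\bf Remarks:}
\begin{enumerate}
\item Applying the theorem to the space $(\X,\sigma(\C),\mu)$ shows that the
cells of $\pi$ can be taken in $\sigma(\C)$, as in \cite{AN10b}. Also,
(\ref{approx}) persists under refinement of $\pi$, which is the form of the
theorem given in \cite{Kw12}.

\item The good sets may be very small, so the proof does not bound $|\pi|$. No
bound in terms of $d$ and $\epsilon$ is possible. By a construction of Alon,
Haussler and Welzl \cite{AHW87}, there is a countable class with $d=2$ for which
the number of brackets in Corollary \ref{bracket} is unbounded as $\mu$ varies,
for each $\epsilon<1/3$; see \cite{vH13}.

\item The argument of \cite{vH13} applies beyond VC classes, as it requires
only that $\C$ contain no infinite Boolean independent sequence. The proof
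above uses the finiteness of $d$ and does not recover that extension.
\end{enumerate}

\end{document}
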